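\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\newcommand{\X}{\hat{\Gamma}}

\title[Conjugacy in relatively hyperbolic groups]{A short proof of the
polynomial time bound for conjugacy in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F10, 20F65, 20F67}
\keywords{Conjugacy problem, conjugator length, relatively hyperbolic groups,
fine graphs}

\begin{document}

\begin{abstract}
Bumagin proved in~\cite{Bumagin} that a relatively hyperbolic group inherits
polynomial time solutions to the conjugacy problem and to the conjugacy search
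problem from its parabolic subgroups, and that conjugate hyperbolic elements
have a conjugator of linear length. We give a short proof of these results, with
computable constants and a slightly better running time. It rests on one
observation: on an embedded quadrilateral of local geodesics in the coned-off
Cayley graph, the word metric is at most a constant multiple of the relative
metric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group with a finite generating set $S$. We study two algorithmic
questions about $G$, the first of which goes back to Dehn.

\textbf{The Conjugacy Problem.} Given words $u$ and $v$ over $S$, decide whether
$gug^{-1}=v$ for some $g\in G$.

\textbf{The Conjugacy Search Problem.} Given words $u$ and $v$ for which such an
element $g$ exists, produce one.

Both are well understood in Gromov's hyperbolic groups. Lysenok~\cite{Lysenok}
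bounded the length of $g$ linearly, a polynomial time algorithm appears in the
book of Bridson and Haefliger~\cite{BH}, and Epstein and Holt~\cite{EH} reached
linear time.

Now let $G$ be hyperbolic relative to subgroups $P_1,\dots,P_m$, and let
$S=S_0\cup\dots\cup S_m$, where $S_i$ generates $P_i$ for $i\geq1$. An element is
\emph{parabolic} if it has a conjugate in some $P_i$, and \emph{hyperbolic} if it
has none. Bumagin~\cite{Bumagin04} showed that conjugacy is decidable in $G$ when
it is decidable in each $P_i$, and Osin~\cite{Osin} treated hyperbolic elements.
Polynomial bounds for conjugators were found by Ji, Ogle and Ramsey~\cite{JOR}
and by O'Connor~\cite{OConnor}. Linear bounds and efficient algorithms are the
subject of~\cite{Bumagin}, whose main results we reprove. The first of them
combines Theorems~1.1 and~1.2 of that paper. We write $\|w\|$ for the number of
letters in a word $w$, and $|g|$ for the word length of $g\in G$.

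\begin{thm}[Bumagin]\label{thm:length}
There are constants $N_1$ and $N_2$, computable from the presentation of $G$,
with the following property. Let words $u$ and $v$ represent conjugate elements,
and suppose that these elements are hyperbolic or that all the $P_i$ are abelian.
Then $gug^{-1}=v$ for some $g$ with $|g|\leq N_1(\|u\|+\|v\|)+N_2$.
\end{thm}

\begin{convention}\label{conv}
As in~\cite{Bumagin}, the group is given by a relative Dehn presentation, and
computations that do not involve $u$ and $v$ are done in advance and are not
counted. The size of the input is $n=\max\{\|u\|,\|v\|\}$. The functions $f_w$,
$f_c$ and $f_s$ bound the time taken by the word, conjugacy and conjugacy search
problems in the $P_i$. They are nondecreasing and at least linear. We do not
distinguish $O(f(n))$ from $O(f(cn))$ for a constant $c$. This is implicit
in~\cite{Bumagin} too, and makes no difference for polynomial bounds.
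\end{convention}

\begin{thm}\label{thm:main}
Given solutions to the word problem in the $P_i$, one can
\begin{enumerate}
\item decide in time $O(nf_w(n))$ whether $u$ is hyperbolic or parabolic;
\item for hyperbolic $u$ and $v$, decide in time $O(n^2f_w(n))$ whether they are
conjugate, and find a conjugator if they are.
\end{enumerate}
Given also solutions to the conjugacy problem in the $P_i$, one can
\begin{enumerate}
\setcounter{enumi}{2}
\item for parabolic $u$ and $v$, decide in time $O(nf_w(n)+f_c(n))$ whether they
are conjugate;
\item for conjugate parabolic $u$ and $v$, find a conjugator in time
$O(nf_w(n)+f_c(n)+f_s(n))$.
\end{enumerate}
Thus the conjugacy problem in $G$ takes time $O(n^2f_w(n)+f_c(n))$, and the
conjugacy search problem takes time $O(n^2f_w(n)+f_c(n)+f_s(n))$.
\end{thm}

This contains Theorems~1.4 and~1.5 of~\cite{Bumagin} and the bound obtained there
for the search problem. Those statements have $n^2f_w(n)\log n$ where we have
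$n^2f_w(n)$; see also Remark~\ref{rem:Farb}.

The earlier proofs start from a polygon that expresses the equation
$gug^{-1}=v$, and examine the ways in which its sides can enter a common coset of
a parabolic subgroup. In~\cite{Bumagin} this is done separately for long and for
short elements, with three kinds of quadrilaterals. Antol\'{\i}n and
Ciobanu~\cite[Section~9]{AC} and Antol\'{\i}n and Sale~\cite[Section~5]{AS} obtain
closely related bounds by an analysis of connected components. They use Osin's
estimate for polygons~\cite[Proposition~3.2]{OsinPF} and a specially chosen
generating set. A recent survey of such bounds is~\cite{BRS}.

We avoid this analysis. Let $\sigma$ be a shortest path between two $u$-invariant
paths in the coned-off Cayley graph. We allow $\sigma$ to end at cone vertices,
and we count a vertex fixed by $u$ as an invariant path. Unless $u$ fixes an
interior vertex of $\sigma$, the quadrilateral between $\sigma$ and $u\sigma$ is
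embedded. On an embedded quadrilateral the two metrics are comparable
(Lemma~\ref{lem:key}), because one of the two arcs between any two of its points
misses any given cone vertex. The pigeonhole argument for hyperbolic groups then
applies unchanged (Lemma~\ref{lem:bridge}), to long, short and parabolic elements
alike. From the geometry of $G$ we quote only that the coned-off graph is
hyperbolic and fine, which is Bowditch's definition of relative
hyperbolicity~\cite{Bowditch}.

Several ingredients are borrowed. The pigeonhole argument is classical;
see~\cite{Lysenok} and, for the form closest to ours, \cite[Section~3]{AS}. Cyclic
local geodesics were applied to conjugacy in~\cite[III.$\Gamma$.2]{BH}, and the
idea of permuting only one of the two words is used in~\cite{EH}. The curve
shortening in Section~\ref{sec:alg} is a version of Farb's~\cite{Farb}, which was
adapted to cyclic words in~\cite{Bumagin}. The claim inside Lemma~\ref{lem:key} is
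essentially a special case of Osin's polygon estimate; we prove it directly.
Estimating word length by angles is standard, see for
instance~\cite[Proposition~1.6]{CD}, and Mart\'{\i}nez-Pedroza and Wise~\cite{MPW}
derive fellow travelling in fine graphs from embedded bigons.

Section~\ref{sec:defs} fixes the terminology, and Section~\ref{sec:estimates}
contains the geometry. Section~\ref{sec:pre} describes two finite tables. The
algorithms, and the proofs of both theorems, are in Section~\ref{sec:alg}.

\section{Definitions and Notation}\label{sec:defs}

We treat $S_0,\dots,S_m$ as disjoint finite alphabets with formal inverses, and we
assume $m\geq1$, adding the trivial subgroup if necessary. A word and the element
it represents are denoted by the same symbol. For $p\in P_i$, the word length of
$p$ with respect to $S_i$ is $|p|_i$.

\subsection{Relatively hyperbolic groups}

\begin{Def}[\cite{Osin}]
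The group $G$ is \emph{hyperbolic relative to} its subgroups $P_1,\dots,P_m$ if
there are a finite set $\mathcal R$ of words trivial in $G$ and a constant $N$ with
the following property. Whenever a product of $\ell$ elements of
$S_0\sqcup P_1\sqcup\dots\sqcup P_m$ is trivial in $G$, it is equal in
$F(S_0)*P_1*\dots*P_m$ to a product of at most $N\ell$ conjugates of elements of
$\mathcal R^{\pm1}$.
\end{Def}

We use the presentation only through $\mathcal R$ and $N$. For a relative Dehn
presentation one can take $N=1$, since each step of Dehn's algorithm uses one
relator and lowers the relative length. By Dahmani~\cite[Theorem~0.1]{Dahmani},
$\mathcal R$ and $N$ can also be computed from a finite presentation of $G$, the
sets $S_i$, and solutions to the word problem in the $P_i$.

The \emph{coned-off Cayley graph} $\X$ has a \emph{group vertex} for each $x\in G$,
and a \emph{cone vertex} for each index $i\geq1$ and each coset $xP_i$. An edge of
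length $1$ joins $x$ to $xs$ for $s\in S_0$, and an edge of length $1/2$ joins $x$
to $xP_i$. Let $d$ be the path metric. The group acts on $\X$ isometrically, and
freely on the group vertices. An element is parabolic exactly when it fixes a
vertex.

All paths and subpaths are edge paths, and $\ell(\gamma)$ is the length of
$\gamma$. Successive group vertices of a path are at distance $1$ along it. If a
path passes through $x$, $xP_i$, $y$ in succession, its \emph{angle} there is
$|x^{-1}y|_i$. Closed paths are read cyclically, and a closed path is
\emph{simple} if it visits no vertex twice.

\begin{prop}[Osin]\label{prop:HF}
There are integers $\delta,M\geq1$, computable from $\mathcal R$ and $N$, such that:
\begin{enumerate}
\item[(H)] each side of a geodesic triangle in $\X$ lies within distance $\delta$ of
the union of the other two;
\item[(F)] if a closed path of length $\ell$ visits a cone vertex exactly once, then
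its angle at that vertex is at most $M\ell$.
\end{enumerate}
\end{prop}

Statement (H) is \cite[Theorem~2.53]{Osin}. That theorem concerns the Cayley graph
with respect to $S_0\sqcup P_1\sqcup\dots\sqcup P_m$, whose vertex set lies in $\X$
isometrically and $1/2$-densely. The passage from a linear isoperimetric inequality
to $\delta$ is effective \cite[III.H.2.9]{BH}. Statement (F) is
\cite[Lemma~2.27]{Osin} for a single isolated component; the bound there is
explicit in $\mathcal R$ and the relative area.

\subsection{Axes}
Put $k=8\delta+3$ and $\Delta=8\delta$. A \emph{local geodesic} is a path all of
whose subpaths of length at most $k$ are geodesic. A \emph{quadrilateral} is a
closed path made of at most four local geodesics.

\begin{Def}
Let $u\in G$, let $\alpha$ be a path from a vertex $a$ to $ua$, and let $A$ be the
concatenation of the paths $u^j\alpha$, $j\in\mathbb Z$. The subpaths of $A$ of
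length $\ell(\alpha)$ are its \emph{periods}. We call $A$ an \emph{axis} of $u$ if
all its periods are local geodesics. If $\alpha$ is trivial, the axis is a vertex
fixed by $u$; any other axis is called a \emph{line}.
\end{Def}

Every vertex $b$ of an axis is joined to $ub$ by a period, and the
$\langle u\rangle$-translates of any period cover the axis. A line need not be a
quasi-geodesic: $u$ may be parabolic or have finite order.

The \emph{syllables} of a word $w$ are its letters from $S_0$ and its maximal
nonempty subwords over a single $S_i$, $i\geq1$. The word labels a path from $1$ to
$w$ in $\X$: a syllable $s\in S_0$ leads from $x$ to $xs$, and a syllable $p$ over
$S_i$ leads from $x$ through $xP_i$ to $xp$. Let $A_w$ be the concatenation of the
$\langle w\rangle$-translates of this path. A \emph{parabolic word} is a word,
possibly empty, over a single $S_i$ with $i\geq1$. Any other word $w$ is called
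\emph{taut} if $A_w$ is an axis of $w$. In that case $A_w$ is a line through~$1$.

\section{Estimates}\label{sec:estimates}

All constants in this section are explicit functions of $\delta$, $M$ and $\#S$.

\subsection{Hyperbolic spaces}

\begin{lem}\label{lem:local}
Let $\gamma$ be a local geodesic from $x$ to $y$.
\begin{enumerate}
\item We have $\ell(\gamma)\leq3d(x,y)+6\delta$, and $\gamma$ visits no vertex twice.
\item Every point of $\gamma$ is within distance $\Delta$ of any path from $x$ to $y$
that is made of at most eight local geodesics.
\end{enumerate}
\end{lem}

\begin{proof}
Any segment of $\gamma$ of length at most $8\delta+1$ extends to an edge subpath of
length at most $k$, and so is geodesic. By \cite[III.H.1.13]{BH}, the inequality
in~(1) holds, $\gamma$ lies within $2\delta$ of any geodesic $[x,y]$, and $[x,y]$
lies within $3\delta$ of $\gamma$. A closed subpath of $\gamma$ has length at most
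$6\delta<k$, so it is geodesic and hence trivial. By (H), a geodesic lies within
$3\delta$ of any chain of at most $2^3$ geodesics with the same endpoints. This
gives~(2), as $2\delta+3\delta+3\delta=\Delta$.
\end{proof}

In particular, \emph{$u$ fixes no vertex on any of its lines}, because a nontrivial
period has distinct endpoints.

\subsection{Simple quadrilaterals}

\begin{lem}\label{lem:key}
There is a constant $C\geq1$ such that, for every simple quadrilateral $Q$,
\begin{enumerate}
\item all angles of $Q$ are at most $C$;
\item $|x^{-1}y|\leq C\,d(x,y)$ for all group vertices $x,y$ of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R=\Delta+1$, $s_0=7(12R+12\delta+1)$ and $C=M(2Rs_0+1)$.

\emph{Claim. If two neighbours $x,y$ of a cone vertex $c=xP_i$ are joined by a path
$\gamma$ that misses $c$ and is made of at most seven local geodesics, then
$|x^{-1}y|_i\leq C$.}

List in order the vertices $x=z_0,z_1,\dots,z_s=y$ of $\gamma$ that are within $R$
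of $c$. On each of the local geodesics they lie in a subpath of length at most
$6R+6\delta$, by Lemma~\ref{lem:local}(1). Hence $s\leq s_0$. If the part of $\gamma$
from $z_j$ to $z_{j+1}$ is not a single edge, then its interior vertices are farther
than $R$ from $c$, so all its points are farther than $\Delta$ from $c$. Replace it
by a geodesic. This geodesic has length at most $2R$, and it misses $c$ by
Lemma~\ref{lem:local}(2). We obtain a path from $x$ to $y$ of length at most $2Rs_0$
that misses $c$. Closing it up through $c$ and applying (F) proves the claim.

For (1), apply the claim to $Q$ with the two edges at the cone vertex removed.

For (2), let $\eta$ be a geodesic from $x$ to $y\neq x$, and let $c$ be a cone vertex
on $\eta$. Since $Q$ is simple, one of its two arcs from $x$ to $y$ misses $c$. This
arc is made of at most five local geodesics. Start at the vertex of $\eta$ before
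$c$, go back along $\eta$ to $x$, follow the arc to $y$, and go back along $\eta$ to
the vertex after $c$. The claim applies to this path, so the angle of $\eta$ at $c$
is at most $C$. Thus $x^{-1}y$ is a product of $d(x,y)$ elements of length at
most~$C$.
\end{proof}

Let $W$ be the number of words of length at most $2\Delta C$, and put
$D=W+2\Delta+1$.

\begin{lem}\label{lem:bridge}
Let $A$ and $B$ be disjoint axes of $u$, and let $\sigma$ be a shortest path from $A$
to $B$. Let $\alpha$ and $\beta$ be periods of $A$ and $B$ that start at the two ends
of $\sigma$. Suppose that
\begin{enumerate}
\item[(i)] $u$ fixes no interior vertex of $\sigma$;
\item[(ii)] $d(A,hB)\geq d(A,B)$ for every $h\in G$ that commutes with $u$.
\end{enumerate}
Then the quadrilateral $Q=\sigma\circ\beta\circ(u\sigma)^{-1}\circ\alpha^{-1}$ is
simple, and $\ell(\sigma)\leq D$.
\end{lem}

\begin{proof}
Both $\sigma$ and $u\sigma$ are shortest paths from $A$ to $B$. So they meet $A\cup B$
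only at their ends, and the $u$-invariant function $d(\cdot,A)$ is the arc length
parameter on each of them. A common vertex of $\sigma$ and $u\sigma$ is therefore
fixed by $u$. By~(i) it is an end of $\sigma$. The axis containing it is then not a
line, so the corresponding side of $Q$ is trivial and $Q$ visits this vertex only
once. The sides $\alpha$ and $\beta$ are disjoint and repeat no vertex. Hence $Q$ is
simple.

Call a group vertex $x$ of $\sigma$ \emph{deep} if it is farther than $\Delta$ from
both ends of $\sigma$, and so from $A\cup B$. For a deep $x$,
Lemma~\ref{lem:local}(2) gives a vertex $x'$ of $\sigma$ with $d(x,ux')\leq\Delta$.
Then
\[
d(ux',ux)=d(x',x)=|d(ux',A)-d(x,A)|\leq\Delta .
\]
Thus $d(x,ux)\leq2\Delta$, and $|x^{-1}ux|\leq2\Delta C$ by Lemma~\ref{lem:key}(2).

Suppose that $x^{-1}ux=y^{-1}uy$, where $x$ precedes $y$ on $\sigma$. Then
$h=xy^{-1}$ commutes with $u$ and takes $y$ to $x$, so
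\[
d(A,hB)\leq d(A,x)+d(y,B)<\ell(\sigma),
\]
contrary to~(ii). Hence there are at most $W$ deep vertices. There are also at least
$\ell(\sigma)-2\Delta-1$ of them, and the bound follows.
\end{proof}

\subsection{The length of a conjugating element}
Put $K=C(\Delta+D+1)$ and $V_i=\{p\in P_i : |p|_i\leq C\}$. Let $\Lambda$ be the
finite graph with vertex set $V_1\sqcup\dots\sqcup V_m$ in which two vertices are
adjacent if they are conjugate by an element of length at most $K$, or if they lie in
the same $V_i$ and are conjugate in $P_i$.

A \emph{parabolic class} is an index $i$ together with a conjugacy class of the group
$P_i$. Its elements in $V_i$, if it has any, lie in a single component of $\Lambda$.
Call two parabolic classes \emph{linked} if they are equal or meet the same component
of $\Lambda$ in this sense. This is an equivalence relation.

\begin{thm}\label{thm:bound}
\leavevmode
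\begin{enumerate}
\item If taut words $u$ and $v$ represent conjugate hyperbolic elements, then
$y^{-1}uy=v_1^{-1}vv_1$ for some prefix $v_1$ of $v$ and some $y$ with $|y|\leq K$.
\item If a taut word $u$ represents a parabolic element, then $y^{-1}uy\in V_i$ for
some $i$ and some $y$ with $|y|\leq K$.
\item Elements $p\in P_i$ and $q\in P_j$ are conjugate in $G$ if and only if their
parabolic classes are linked.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $A=A_u$. Among the elements $t$ with $tvt^{-1}=u$, choose one for which the
axis $B=tA_v$ of $u$ is nearest to $A$. Let $\sigma$ be a shortest path from $A$ to
$B$, and let $\alpha$, $\beta$ be periods starting at its ends. After translating by a
power of $u$, we may assume that $\alpha$ contains the vertex $1$. Every group vertex
of $B$ has the form $y=tv^jv_1$, with $v_1$ a prefix of $v$, and then
$y^{-1}uy=v_1^{-1}vv_1$. So it suffices to find such a vertex with $|y|\leq K$. We may
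assume $1\notin B$.

If $\sigma$ is nontrivial, Lemma~\ref{lem:bridge} applies: (i) holds because $u$ fixes
no vertex, and (ii) holds by the choice of $t$. Let $Q$ be the simple quadrilateral it
provides. If $\sigma$ is trivial, then $\alpha$ and $\beta$ have the same endpoints.
Follow $\alpha$ from $1$ in both directions until it first meets $\beta$, and close up
this subpath along $\beta$ to a simple bigon $Q$.

In both cases $Q$ contains $1$ and has a nontrivial side in $B$. By
Lemma~\ref{lem:local}(2), this side passes within $\Delta+D$ of $1$. It therefore has a
group vertex $y$ with $d(1,y)\leq\Delta+D+1$, and $|y|\leq K$ by
Lemma~\ref{lem:key}(2).

(2) Let $A=A_u$. As $u$ fixes no vertex of $A$, we have $u\neq1$. Let $B=\{b\}$, where
$b$ is a fixed vertex of $u$ nearest to $A$; it is a cone vertex outside $A$. Choose
$\sigma$ and $\alpha$ as above, with $1$ on $\alpha$. Conditions (i) and (ii) hold by
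the choice of $b$, since $u$ fixes $hb$ whenever $h$ commutes with $u$. So $Q$ is
simple and $\ell(\sigma)\leq D$. Let $y$ be the vertex before $b=yP_i$ on $\sigma$.
Then $Q$ passes through $y$, $b$, $uy$, so $y^{-1}uy\in V_i$ by
Lemma~\ref{lem:key}(1). The vertex $1$ is within $\Delta$ of $\sigma\cup u\sigma$, hence
within $\Delta+D$ of $b$. Again $|y|\leq K$ by Lemma~\ref{lem:key}(2).

(3) Elements of linked classes are clearly conjugate. Conversely, let $q=t^{-1}pt$. If
$p=1$, then $p$ and $q$ are equal or adjacent vertices of $\Lambda$. So let $u=p\neq1$.
For each vertex $c=xP_l$ fixed by $u$, let $[c]$ be the parabolic class of
$x^{-1}ux\in P_l$. It does not depend on the choice of $x$, and $[hc]=[c]$ if $h$
commutes with $u$. The classes of $p$ and $q$ are $[P_i]$ and $[tP_j]$.

We show by induction on the integer $2d(a,b)$ that $[a]$ and $[b]$ are linked for all
fixed vertices $a,b$. Let $a\neq b$, and let $\sigma$ be a geodesic from $A=\{a\}$ to
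$B=\{b\}$. If (i) fails, cut $\sigma$ at a fixed interior vertex and use induction on
both parts. If (ii) fails, replace $b$ by a nearer vertex $hb$ and use induction.
Otherwise $Q$ is simple and $\ell(\sigma)\leq D$. Let $x$ and $y$ be the first and last
group vertices of $\sigma$. By Lemma~\ref{lem:key}(1), $x^{-1}ux\in[a]$ and
$y^{-1}uy\in[b]$ are vertices of $\Lambda$. They lie in the same component, because
$|x^{-1}y|\leq CD\leq K$ by Lemma~\ref{lem:key}(2).
\end{proof}

\section{Preliminary computations}\label{sec:pre}

\subsection{Using the word problem in parabolic subgroups}
We compute the constants above, and $E=4k^2M$. Solutions to the word problem in the
$P_i$ yield one in $G$ \cite[Theorem~3.7]{Farb}; its speed is irrelevant here. With it
we compute the finite set
\[
\mathcal L=\{(z_0,z_1) : z_0,z_1\text{ are words of length at most }E,\text{ and }
z_0=z_1\text{ in }G\}.
\]
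Nothing more is needed for parts (1) and (2) of Theorem~\ref{thm:main}.

\subsection{Using the conjugacy problem in parabolic subgroups}
When conjugacy is decidable in the $P_i$, so is adjacency in $\Lambda$, and we compute
this graph. For every ordered pair of vertices in the same component, we find a
conjugator by enumeration and store it.

\section{Algorithms}\label{sec:alg}

\subsection{Curve shortening}

\begin{prop}\label{prop:shorten}
Given a word $u$ of length $n$, one can compute in time $O(nf_w(n))$ words $\bar u$ and
$t_u$, of length at most $(E+1)n$, such that $\bar u=t_u^{-1}ut_u$ in $G$ and $\bar u$
is a taut word or a parabolic word.
\end{prop}

\begin{proof}
Write $u$ around a circle and mark its starting point. Syllables are now taken on the
circle, regardless of the mark. A block $z$ of at most $k$ consecutive syllables
\emph{matches} a word $z_0$ if $z_0$ is obtained by replacing each parabolic syllable
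of $z$ with a word for the same element over the same $S_i$. A \emph{move} replaces $z$
by $z_1$, where $z$ matches $z_0$ and $(z_0,z_1)\in\mathcal L$, provided that this lowers
the number of syllables or leaves a parabolic word.

Make moves until the word is parabolic or no move is available. If the mark is inside a
block about to be replaced, first advance it to the end of the block. If the final word
is not parabolic, advance the mark to a boundary between syllables. Let $\bar u$ be the
final word, read from the mark, and let $t_u$ be the string of letters that the mark has
passed. Then $\bar u=t_u^{-1}ut_u$ in $G$.

\emph{Length.} There are at most $n$ moves, so at most $(E+1)n$ letters are ever written
on the circle. The mark passes each of them at most once, since a letter that it passes
before the last step is erased immediately.

\emph{Time.} A move creates boundedly many syllables, so $O(n)$ syllables occur
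altogether. When a parabolic syllable first appears, compare it in $P_i$ with all words
over $S_i$ of length at most $E$, and record the answers. This costs $O(nf_w(n))$ in
total. Whether a replacement is a move can then be read from the records for the block
and from the neighbouring syllables. So each move is found and made in time $O(n)$.

\emph{Tautness.} Suppose that $\bar u$ is neither a parabolic word nor taut. We exhibit
a move. Some period of $A_{\bar u}$ is not a local geodesic. Let $\gamma$ be a shortest
non-geodesic subpath of it, so that $\ell(\gamma)\leq k$, and let $\gamma'$ be a geodesic
with the same endpoints. All proper subpaths of $\gamma$ are geodesic. Hence no two
vertices of $\gamma$ coincide, except perhaps its ends. Also no interior vertex of
$\gamma$ lies on $\gamma'$, for that would give $\ell(\gamma)=\ell(\gamma')$. So the
closed path $\gamma\circ\gamma'^{-1}$ is simple, and by (F) its angles are at most $2kM$.

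Let $\zeta$ be the part of $\gamma$ from its first group vertex to its last, and let
$\eta$ be the rest of the closed path, directed to have the same origin and terminus.
The label of $\zeta$ is a block $z$ of $\ell(\zeta)\leq k$ syllables. Spell $\eta$ as a
product $z_1$ of $\ell(\eta)\leq2k$ factors, each a letter of $S_0$ or a word of length
at most $2kM$ over some $S_i$. By the bound on the angles, $z$ matches a word $z_0$ with
$(z_0,z_1)\in\mathcal L$.

Suppose that $e\in\{0,1,2\}$ of the two ends of $\gamma$ are cone vertices. Then
\[
\ell(\eta)-e=\ell(\gamma')-e/2<\ell(\gamma)-e/2=\ell(\zeta).
\]
At each such end $xP_i$, the syllable next to $z$ is a word over $S_i$. It is not part
of $z$, because $\gamma$ lies in a period. The adjacent factor of $z_1$ is also a word
over $S_i$, so the two merge when $z$ is replaced by $z_1$. Either these $e$ mergers
leave a parabolic word, or the number of syllables changes by at most
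$\ell(\eta)-e-\ell(\zeta)<0$. Thus a move was still available, a contradiction.
\end{proof}

\begin{cor}\label{cor:word}
The word problem in $G$ can be solved in time $O(nf_w(n))$.
\end{cor}

\begin{proof}
If $\bar u$ is taut, it fixes no vertex of its line, so $u\neq1$. If $\bar u$ is a
parabolic word, test it in the corresponding $P_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
The existence of $\bar u,t_u,\bar v,t_v$ and the bounds on their lengths do not depend
on the word problem being solvable. If $u$ and $v$ are hyperbolic, then $\bar u$ and
$\bar v$ are taut. Theorem~\ref{thm:bound}(1) gives a prefix $v_1$ of $\bar v$ and an
element $y$ with $|y|\leq K$ such that
\begin{equation}\label{eq:test}
y^{-1}\bar uy=v_1^{-1}\bar vv_1 .
\end{equation}
Then $g=t_vv_1y^{-1}t_u^{-1}$ satisfies $gug^{-1}=v$ and
$|g|\leq2(E+1)(\|u\|+\|v\|)+K$.

Now let $u$ and $v$ be parabolic and the $P_i$ abelian. By
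Proposition~\ref{prop:shorten} and Theorem~\ref{thm:bound}(2), elements of length at most
$(E+1)\|u\|+K$ and $(E+1)\|v\|+K$ conjugate $u$ and $v$ to some $p\in P_i$ and
$q\in P_j$. Parabolic classes are now single elements. By Theorem~\ref{thm:bound}(3),
either $p=q$, or $p$ and $q$ are joined by a path in $\Lambda$. This graph has at most
$mW$ vertices, and each edge is realized by a conjugator of length at most $K$. So
$N_1=2(E+1)$ and $N_2=K(mW+2)$ serve in both cases.
\end{proof}

\subsection{Conjugacy and conjugacy search}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\bar u,t_u,\bar v,t_v$ by Proposition~\ref{prop:shorten}. Every equality in $G$
tested below is between words of length $O(n)$, and so costs $O(nf_w(n))$ by
Corollary~\ref{cor:word}.

(1) If $\bar u$ is a parabolic word, then $u$ is parabolic. Otherwise test whether
$y^{-1}\bar uy=p$, for all words $y$ of length at most $K$ and all parabolic words $p$ of
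length at most $C$. By Theorem~\ref{thm:bound}(2), $u$ is parabolic exactly when one of
these boundedly many tests succeeds. For a parabolic $u$ we have also found a parabolic
word of length $O(n)$ conjugate to $u$, together with a conjugator.

(2) Test~\eqref{eq:test} for all words $y$ of length at most $K$ and all prefixes $v_1$
of $\bar v$. There are $O(n)$ tests. By Theorem~\ref{thm:bound}(1), $u$ and $v$ are
conjugate exactly when one of them succeeds, and then $t_vv_1y^{-1}t_u^{-1}$ is a
conjugator.

(3) By (1), we may replace $u$ and $v$ with words $p$ over $S_i$ and $q$ over $S_j$, of
length $O(n)$. If $i=j$, ask whether $p$ and $q$ are conjugate in $P_i$. Ask also which
elements of $V_i$ are conjugate to $p$ in $P_i$, and which elements of $V_j$ are conjugate
to $q$ in $P_j$. These boundedly many questions take time $O(f_c(n))$. Together with the
graph $\Lambda$, the answers tell whether the classes of $p$ and $q$ are linked. By
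Theorem~\ref{thm:bound}(3), this decides conjugacy in $G$.

(4) Run (3). If $i=j$ and $p$, $q$ are conjugate in $P_i$, one search in $P_i$ gives a
conjugator. Otherwise (3) has found conjugates $p'\in V_i$ of $p$ and $q'\in V_j$ of $q$
in the same component of $\Lambda$. One search in $P_i$ leads from $p$ to $p'$, a stored
conjugator leads from $p'$ to $q'$, and one search in $P_j$ leads from $q'$ to $q$.
Finally, multiply by the conjugators found in~(1). The searches take time $O(f_s(n))$;
if no search algorithm for the $P_i$ is supplied, enumeration serves as one.

A hyperbolic element is never conjugate to a parabolic one, so the last assertion of the
theorem follows from (1)--(4).
\end{proof}

\begin{rem}\label{rem:Farb}
Farb's algorithm \cite[Theorem~3.7]{Farb} solves the word problem in $G$ in time
$O(f_w(n)\log n)$, and the estimates of~\cite{Bumagin} rely on this bound. We have not
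needed it. Using it for the $O(n)$ tests in~(2) improves $n^2f_w(n)$ to $nf_w(n)\log n$
throughout Theorem~\ref{thm:main}.
\end{rem}

\end{document}
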